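\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tb}{\overline{\tau}}
\newcommand{\gds}{g_{ds}}
\newcommand{\egds}{\tilde{g}_{ds}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wW}{\widetilde{W}}

\title[The half-axis bound for equivariant double-slice genus]{The Half-Axis Bound for Equivariant Double-Slice Genus: A Counterexample and a Short Proof of the Corrected Statement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabbard stated a lower bound for the equivariant double-slice genus of a strongly invertible knot in terms of the two knots obtained by closing up half of the knot along a half-axis. We show that this bound is false as stated: both knots can have arbitrarily large double-slice genus while the equivariant double-slice genus is $2$. The bound does hold when the fixed set separates the slicing handlebody, which is automatic in genus at most $1$. We prove this with a retraction, using no structure theory for involutions of handlebodies. By a separate argument we also recover the main application, a family of double-slice, equivariantly slice knots with unbounded equivariant double-slice genus.
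\end{abstract}

\maketitle

\section{Introduction}

The \textit{double-slice genus} $\gds(K)$, introduced by Livingston and Meier \cite{LM}, measures how simple an unknotted surface in $S^4$ with cross-section $K$ can be. Chen \cite{Chen} and Orson--Powell \cite{OP} showed that it is unbounded on slice knots. For strongly invertible knots, Sakuma \cite{Sak} introduced equivariant concordance, and Boyle and Issa \cite{BI} studied the equivariant 4-genus.

Gabbard \cite{Gab} brought these subjects together by defining the \textit{equivariant double-slice genus} $\egds(K,\tau)$. The axis of $\tau$ cuts $K$ into two arcs, and $K$ cuts the axis into two half-axes $h_0$ and $h_1$. Write $K_i$ for the union of $h_i$ with one of the arcs of $K$. The main theorem of \cite{Gab} asserts that
\begin{equation}\label{eq: claim}
\min\{\gds(K_0),\gds(K_1)\}\leq \egds(K,\tau).\tag{$*$}
\end{equation}
The argument there decomposes an invariant handlebody using a theorem of Kalliongis and McCullough \cite{KM}, deduces that the fixed set separates the handlebody, and then studies one of the halves.

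Our aim was a simpler proof of \eqref{eq: claim}. No proof at full strength is possible, because the fixed set need not separate and the inequality can fail.

\begin{theorem}\label{thm: counter}
For each $m\geq 1$ there is a strongly invertible knot $(K,\tau)$ with $\egds(K,\tau)=2$ for which $K_0$ and $K_1$ are both connected sums of $2m$ right-handed trefoils. In particular, $\min\{\gds(K_0),\gds(K_1)\}\geq 4m$.
\end{theorem}

What we prove in place of \eqref{eq: claim} is the following.

\begin{theorem}\label{thm: main}
Let $H$ be an equivariant slicing handlebody for $(K,\tau,h_i)$.
\begin{enumerate}
\item If the fixed set separates $H$, then $\gds(K_i)\leq g(H)$.
\item If the fixed set does not separate $H$, then $g(H)\geq 2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor: main}
Every strongly invertible knot satisfies
\[
\min\{\gds(K_0),\gds(K_1),2\}\leq \egds(K,\tau).
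\]
\end{corollary}

Thus \eqref{eq: claim} is true whenever its right side is at most $1$. In particular it remains valid as an obstruction to being equivariantly double-slice. By Theorem \ref{thm: counter}, the $2$ in the corollary cannot be increased.

Part (1) covers every handlebody for which the strategy of \cite{Gab} can be carried out. The idea of using half of $H$ is Gabbard's. The simplification is that folding $H$ along its fixed set retracts $H$ onto that half. This familiar device shows at once that the half is a handlebody and that its genus is at most $g(H)$. The separation hypothesis is an analogue of the condition defining the butterfly surfaces of Boyle and Issa \cite{BI}. That invariant Seifert surfaces need not be separated by their fixed arc is known from \cite{BI,HHS}.

\subsection{Double-slice, equivariantly slice knots}

The main application of \eqref{eq: claim} in \cite{Gab} is to a family built from $8_{20}$, whose $n$th member is claimed to have $\egds\geq n$. Corollary \ref{cor: main} only gives $\min\{n,2\}$, and we do not know whether the stronger claim holds for those particular knots. We can prove it after replacing $8_{20}$ by another Montesinos knot.

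\begin{theorem}\label{thm: family}
For each $n\geq 1$ there is a strongly invertible knot $(J_n,\tau)$ such that:
\begin{enumerate}
\item $J_n$ is double-slice,
\item $(J_n,\tau)$ is equivariantly slice,
\item $\egds(J_n,\tau)\geq n$.
\end{enumerate}
\end{theorem}

The proof uses a signature at a repeated real root of the Alexander polynomial. Levine \cite{Lev} studied signatures at repeated roots on the unit circle as obstructions to double sliceness. The equivariant signatures at real roots come from work of Miller--Powell \cite{MP}, Di Prisa \cite{DP} and Ielo \cite{Ielo}. Ours is a cup product analogue of the signature $\widetilde{\sigma}_{2,z}$ of \cite[Definition 3.12]{Ielo}. Those papers concern concordance and 4-genus, and what we add is the bound on $\egds$.

\subsection{Organization}
Section \ref{sec: background} fixes definitions and lists the classical results we use. Section \ref{sec: handlebodies} describes the fixed set in a slicing handlebody. Section \ref{sec: bounds} proves Theorems \ref{thm: main} and \ref{thm: counter}. Section \ref{sec: signature}, which is independent of the previous two, proves Theorem \ref{thm: family}.

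\section{Background}\label{sec: background}

\subsection{Conventions and double-slice genus}
We work smoothly, and handlebodies are orientable. We write $rK$ for the reverse of $K$ and $-K$ for the reverse of its mirror image. The number $\gds(K)$ is the least genus of a handlebody in $S^4$ whose boundary meets the equator $S^3$ transversely in $K$, and $K$ is \textit{double-slice} if $\gds(K)=0$. Every knot of the form $K\#-K$ is double-slice \cite{Sum}. The equator cuts the boundary of such a handlebody into two surfaces bounded by $K$, so Murasugi's signature inequality \cite{Mur} gives
\begin{equation}\label{eq: signature}
\gds(K)\geq 2g_4(K)\geq |\sigma(K)|.
\end{equation}

\subsection{Strongly invertible knots}
A \textit{strong inversion} of $K$ is an orientation-preserving involution $\tau$ of $S^3$ which preserves $K$ and whose fixed circle, the \textit{axis}, meets $K$ in two points. These points cut $K$ into arcs $\alpha$ and $\tau\alpha$, and we set $K_i=\alpha\cup h_i$.

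The pair $(K,\tau)$ is \textit{equivariantly slice} if $K$ bounds a disk in $B^4$ that is invariant under an involution extending $\tau$. This property is preserved by equivariant connected sum \cite{Sak}. The \textit{double} $D(K)$ is $K\#rK$ with the inversion exchanging the summands. If $K$ is slice, then $D(K)$ is equivariantly slice, as one sees by joining a slice disk to its rotated copy.

\subsection{Equivariant double-slice genus}
Throughout, $\tb$ denotes an orientation-preserving involution of $S^4$ extending $\tau$. It preserves both hemispheres, and by Smith theory \cite[Chapter III]{Bre} its fixed set is a 2-sphere.

\begin{definition}[{\cite[Section 3]{Gab}}]
Let $h$ be a half-axis. A handlebody $H\subset S^4$ is an \textit{equivariant slicing handlebody} for $(K,\tau,h)$ if it is invariant under some $\tb$, is transverse to $S^3$, contains $h$, and satisfies $\partial H\cap S^3=K$. The least genus of such an $H$, over both choices of $h$, is $\egds(K,\tau)$.
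\end{definition}

\subsection{Two classical facts}
The first is a textbook consequence of the loop theorem. (When $r=0$ the boundary consists of spheres and the statement is immediate.)

\begin{theorem}[{\cite[Theorem 5.2]{Hem}}]\label{thm: free}
A compact, connected, orientable, irreducible 3-manifold with nonempty boundary and free fundamental group of rank $r$ is a handlebody of genus $r$.
\end{theorem}

The second is the Lefschetz formula for periodic maps: the Lefschetz number of a smooth involution of a compact manifold equals the Euler characteristic of its fixed set.

\section{Involutions of slicing handlebodies}\label{sec: handlebodies}

Let $H$ be an equivariant slicing handlebody for $(K,\tau,h)$, and put $P=H\cap\fix(\tb)$. We only need a local description of the action.

\begin{lemma}\label{lem: local}
The set $P$ is a properly embedded, two-sided surface in $H$ with no closed components, and near $P$ the map $\tb|_H$ is a reflection in $P$. Both $P$ and $\partial P$ are transverse to $S^3$, and $P\cap S^3=h$.
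\end{lemma}

\begin{proof}
At an interior point $x$ of $h$, the $(-1)$-eigenspace of $d\tb$ is a plane tangent to $S^3$. The invariant space $T_xH$ is not tangent to $S^3$, so it contains a fixed vector transverse to $S^3$. It also contains the fixed vector tangent to $h$. Hence $d\tb$ is a reflection of $T_xH$, and $\tb$ reverses the orientation of $H$.

It follows that at every point of $P$ the $(-1)$-eigenspace tangent to $H$ has odd dimension. This dimension is at most $2$, so it is $1$. Thus $\tb|_H$ is locally a reflection, and $P$ is a properly embedded surface. As a subsurface of the sphere $\fix(\tb)$, it is orientable, hence two-sided, and it is transverse to $S^3$.

The curves $\partial P$ and $K$ are transverse in $\partial H$, since $\tau$ reflects $K$. So $P\cap S^3$ is a compact 1-manifold in the axis which contains $h$ and has the same boundary as $h$. It therefore equals $h$. In particular $P$ is not the whole sphere $\fix(\tb)$, so it has no closed component.
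\end{proof}

\section{Bounds on equivariant double-slice genus}\label{sec: bounds}

\subsection{The corrected bound}

\begin{proof}[Proof of Theorem \ref{thm: main}]
(1) Let $H'$ be the closure of a component of $H\setminus P$. Since $\tb$ exchanges the two local sides of $P$, the closed set $H'\cup\tb H'$ is also open, so it is all of $H$. As $P$ separates, the two halves are distinct, and $H'\cap\tb H'=P$. We may therefore fold:
\[
\rho\colon H\to H',\qquad
\rho(x)=\begin{cases}x & x\in H',\\ \tb(x) & x\in\tb H'.\end{cases}
\]
This is a retraction, so $\pi_1(H')$ is both a subgroup and a quotient of the free group $\pi_1(H)$. It is thus free of rank at most $g(H)$.

A sphere in the interior of $H'$ bounds a ball in the interior of $H$. The connected set $\tb H'$ misses the sphere and meets $\partial H$, so it misses the ball. Hence $H'$ is irreducible. By Theorem \ref{thm: free}, it is a handlebody of genus at most $g(H)$.

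Finally, $\partial H'=P\cup(H'\cap\partial H)$. Exactly one of $\alpha$ and $\tau\alpha$ lies in $H'$, and after exchanging the halves if necessary it is $\alpha$. By Lemma \ref{lem: local}, $\partial H'$ meets $S^3$ transversely in $h_i\cup\alpha=K_i$. Rounding the corner along $\partial P$ gives $\gds(K_i)\leq g(H)$.

(2) Let $a$ and $b$ be the dimensions of the $(+1)$- and $(-1)$-eigenspaces of $\tb$ on $H^1(H;\Q)$, and let $k\geq 1$ be the number of components of $P$. Since $H\setminus P$ is connected, the classes dual to these components are linearly independent. Each is negated by $\tb$, so $b\geq k$. No component is closed, so the Lefschetz formula gives
\[
1-a+b=\chi(P)\leq k\leq b.
\]
Thus $a\geq 1$ and $g(H)=a+b\geq 2$.
\end{proof}

Corollary \ref{cor: main} follows by applying the theorem to a handlebody of least genus.

\subsection{The counterexample}
The idea is to start from the trefoil and tie knots in two bands of its Seifert surface. This leaves the genus unchanged but adds summands to both $K_0$ and $K_1$.

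\begin{proof}[Proof of Theorem \ref{thm: counter}]
View $S^3$ as $\R^3\cup\{\infty\}$ and let $\tau(x,y,z)=(-x,-y,z)$. Let $F'$ be the union of the two disks
\[
\{(x,y,0): |x|\leq 4,\ \pi/2\leq \pm y\leq \pi/2+1\}
\]
and the three half-twisted bands
\[
B_k=\{(3k+s\sin y,\ y,\ s\cos y): |s|\leq 1,\ |y|\leq\pi/2\},\qquad k=-1,0,1,
\]
with corners rounded symmetrically. This is the usual genus one Seifert surface of the pretzel knot $K'=P(1,1,1)$. The rotation $\tau$ exchanges the disks and sends $B_k$ to $B_{-k}$. The axis meets $F'$ in the segment $h_0$ from $(0,0,-1)$ to $(0,0,1)$, which runs across $B_0$.

Cutting $F'$ along $h_0$ leaves an annulus whose core passes once through each of $B_{\pm1}$. Each boundary circle of this annulus consists of a copy of $h_0$ and one of the arcs $\alpha,\tau\alpha$ of $K'$. Consequently,
\begin{equation}\label{eq: edges}
\text{$\alpha$ contains exactly one edge of $B_1$ and exactly one edge of $B_{-1}$.}
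\end{equation}
In particular, projection to the $xy$-plane is injective on $\alpha$, except that both endpoints go to the origin. We can therefore slide $\alpha$ vertically, fixing its endpoints and avoiding the axis, until $z$ is monotone along it. This shows that $K'_0$ and $K'_1$ are unknots.

Now choose a small ball $C\subset\{x>0\}$ that meets $F'$ in a short length of $B_1$. Inside $C$, tie this band into the connected sum of $m$ right-handed trefoils, so that each edge joins the same two points of $\partial C$ as before. Make the symmetric change in $\tau C$. The result is an invariant genus one Seifert surface $F\supset h_0$ for a strongly invertible knot $(K,\tau)$.

The balls $C$ and $\tau C$ miss the axis. By \eqref{eq: edges}, each of $K_0'$ and $K_1'$ passes once through each ball. Hence $K_0$ and $K_1$ are both sums of $2m$ right-handed trefoils, and \eqref{eq: signature} gives $\gds(K_i)\geq 4m$.

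On the other hand, let $\tb$ be the linear extension of $\tau$. It acts as $\tau\times\mathrm{id}$ on a bicollar of $S^3$. In this bicollar, $H=F\times[-1,1]$, with corners rounded, is an equivariant slicing handlebody for $(K,\tau,h_0)$ of genus $2$. So $\egds(K,\tau)\leq 2$, and Corollary \ref{cor: main} gives equality.
\end{proof}

\begin{remark}
The handlebody $F\times[-1,1]$ is the one used in \cite[Section 3]{Gab} to show that $\egds$ is finite, so the example conforms to the definitions there. It also locates the error. In \cite[Section 3.1]{Gab}, the base of the horizontal piece of the Kalliongis--McCullough decomposition is said to be planar because the fixed set is planar. In our example the action is horizontal and the fixed set is the disk $h_0\times[-1,1]$. The base, however, is a punctured torus, and the disk does not separate.
\end{remark}

\begin{remark}
The surface $\partial H$ is the double of a pushed-in copy of $F$. So these knots have equivariant super-slice genus at most $2$, in the conventions of \cite[Section 5]{Gab}. Super-slice genus is at least double-slice genus, so the super-slice analogue of \eqref{eq: claim} stated there fails as well.
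\end{remark}

\section{Double-slice, equivariantly slice knots of large genus}\label{sec: signature}

In this section coefficients are real unless stated otherwise, $\Lambda=\R[t^{\pm1}]$, and $\lambda=(3+\sqrt5)/2$ is a root of $p(t)=t^2-3t+1$.

\subsection{An equivariant signature}
Let $X$ be an invariant exterior of $K$, and let $\wX$ be its infinite cyclic cover, with deck transformation $t$. The space
\[
V=H^1(\wX)\cong H^1(\wX,\partial\wX)
\]
is dual to the real Alexander module. The group $H_2(\wX,\partial\wX)\cong\R$ is generated by the class $[F]$ of a lifted Seifert surface, and this class is determined by its boundary, the longitude. Milnor's duality theorem \cite{Mil} says that
\[
\omega(x,y)=\langle x\cup y,[F]\rangle
\]
is a nonsingular skew-symmetric form on $V$, preserved by $t$.

Let $T$ be a lift of $\tau$ to $\wX$. Since $\tau$ reverses both meridian and longitude,
\[
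T^2=1,\qquad Tt=t^{-1}T,\qquad \omega(Tx,Ty)=-\omega(x,y).
\]
Hence $\beta(x,y)=\omega(x,Ty)$ is a nonsingular symmetric form for which $t$ is self-adjoint. In particular $\beta$ is nonsingular on the generalized $\lambda$-eigenspace $V_\lambda$ of $t$.

\begin{definition}
Let $s(K,\tau)$ be the signature of the symmetric form
\[
q(x,y)=\beta\bigl((t-\lambda)x,y\bigr),\qquad x,y\in V_\lambda.
\]
\end{definition}

A different lift replaces $q(x,y)$ by $q(x,t^ky)$ for some $k$. As $\lambda>0$, the map $t^k$ has a square root on $V_\lambda$ that is a polynomial in $t$, so the signature is unchanged. The orientation of $K$ is also irrelevant, since $\tau$ carries $(K,\tau)$ to $(rK,\tau)$.

\begin{lemma}\label{lem: additive}
The invariant $s$ is additive under equivariant connected sum and vanishes on doubles.
\end{lemma}

\begin{proof}
The exterior of a connected sum is the union of the two exteriors along a meridional annulus, whose preimage in $\wX$ is contractible. Taking $F$ to be a boundary connected sum, we see that $V$ is the $\omega$-orthogonal sum of the two corresponding $t$-invariant subspaces. For an equivariant sum, $T$ restricts on each side to a lift of the given inversion, so $q$ is an orthogonal sum. For a double, $T$ exchanges the sides. Then $V_\lambda$ is a direct sum of two subspaces on which $q$ vanishes, and the signature is zero.
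\end{proof}

\begin{proposition}\label{prop: bound}
If $(t-\lambda)^2V_\lambda=0$, then $|s(K,\tau)|\leq 2\egds(K,\tau)$.
\end{proposition}

\begin{proof}
Let $H$ be an equivariant slicing handlebody of genus $g$, and let $W$ be an invariant exterior of $\partial H$. The equator splits it as $W=W_+\cup_XW_-$.

The infinite cyclic cover $\wW$ is made of copies of $S^4\setminus H$ glued along copies of $H$. Alexander duality gives $H_1(S^4\setminus H)=0$ and $H_2(S^4\setminus H)=\R^g$. The Mayer--Vietoris sequence then gives $H_1(\wW)=0$ and an exact sequence $0\to\Lambda^g\to H_2(\wW)\to\Lambda^g\to0$. Thus $H_2(\wW)\cong\Lambda^{2g}$, and the $\lambda$-eigenspace of $t$ on $H^2(\wW)$ has dimension $2g$.

A second Mayer--Vietoris sequence reads
\[
0\to H^1(\wW_+)\oplus H^1(\wW_-)\to V\to H^2(\wW).
\]
Let $U_\pm\subset V$ be the image of $H^1(\wW_\pm)$. These subspaces are invariant under $t$, and also under $T$, because $\tb$ preserves $W_\pm$. The finite-dimensional space $V/(U_++U_-)$ embeds in $H^2(\wW)$. On this space the kernel of $t-\lambda$, and hence also its cokernel, has dimension at most $2g$. Equivalently,
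\[
Z=(U_+\cap V_\lambda)+(U_-\cap V_\lambda)+(t-\lambda)V_\lambda
\]
has codimension at most $2g$ in $V_\lambda$.

We claim that $\omega(x,y)=0$ for $x\in U_+\cap V_\lambda$ and $y\in U_+$. Let $N\subset\partial\wW_+$ be the preimage of the circle bundle $W_+\cap\partial W$. Rotating the fibers shows that $t$ acts trivially on $H^1(N)$. The extension of $x$ to $\wW_+$ is killed by a power of $t-\lambda$, and $\lambda\neq1$, so this extension vanishes on $N$. Therefore $x\cup y$ extends to a class in $H^2(\wW_+,N)$. But $[F]$ is represented by a lift of $H\cap X$, and so it is zero in $H_2(\wW_+,N)$, where it bounds a lift of $H\cap W_+$. This proves the claim, and the same argument applies to $U_-$.

It follows that $q$ vanishes on each of $U_\pm\cap V_\lambda$. By hypothesis, $(t-\lambda)V_\lambda$ lies in the radical of $q$. So $Z$ is a sum of two subspaces on which $q$ vanishes, and $q|_Z$ has signature zero. Restricting a form to a hyperplane changes its signature by at most $1$, so $|s(K,\tau)|\leq 2g$.
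\end{proof}

\subsection{The construction}
Let $L(r)$ be the Montesinos link obtained by closing up the sum of the rational tangles $2/5$, $-2/5$ and $r$. Then $L(0)$ is a two-bridge link of determinant $0$, so it is the two-component unlink, and $L(\infty)=4_1\#4_1$. We use the knot $L=L(1/2)$, a symmetric union of the figure-eight knot in the sense of Kinoshita and Terasaka \cite{KT}. See \cite{BZ} for the standard facts on Montesinos links and Alexander modules used below.

\begin{lemma}\label{lem: block}
The knot $L$ has a strong inversion $\tau$ for which it is equivariantly slice. Its space $V_\lambda$ is a single Jordan block of size $2$, and $s(L,\tau)=\pm1$.
\end{lemma}

\begin{proof}
Arrange the three tangles along a round circle so that each is invariant under the half-turn $\tau$ about that circle. The tangle $1/2$ is a vertical twist with two crossings. The axis meets both of its strands midway between the crossings, so $\tau$ is a strong inversion. Surgery along an invariant band, whose core is the short half-axis between these two points, turns $L$ into the unlink $L(0)$. The two components are exchanged by $\tau$.

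We now use the equivariant Dehn lemma \cite{MY,Edm}. It says that if a finite group acts on a compact orientable 3-manifold preserving orientation, and acts freely on an invariant union of disjoint null-homotopic simple closed curves in the boundary, then these curves bound an invariant family of disjoint disks. Applied to the longitudes of $L(0)$, it gives two disjoint spanning disks exchanged by $\tau$. Together with the band, they form an invariant slice disk for $L$.

Changing a crossing of the tangle $1/2$ gives $L(\infty)$, and the oriented smoothing of that crossing gives $L(0)$. By the skein relation, $\Delta_L\doteq\Delta_{4_1}^2\doteq p^2$. Since $p$ is irreducible over $\Q$, the rational Alexander module is either $\Q[t^{\pm1}]/(p^2)$ or is killed by $p$.

In the second case $p$ would kill the integral Alexander module, which has no $\Z$-torsion. Then $p(-1)=5$ would kill the first integral homology of the double branched cover of $L$. This group has order $25$, and the Seifert fibration presents it as
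\[
\langle x_1,x_2,x_3,f\mid 5x_1+2f,\ 5x_2-2f,\ 2x_3+f,\ x_1+x_2+x_3\rangle .
\]
Modulo $5$ the relations become $f=x_3=x_1+x_2=0$. So the group is $\Z/25$, which rules out the second case.

Hence $V_\lambda$ is a single Jordan block of size $2$. Since $\beta$ is nonsingular on $V_\lambda$, the form $q$ has rank one, and its signature is $\pm1$.
\end{proof}

The following sum has the same pattern as Gabbard's family \cite{Gab}, with $L$ in the role of $8_{20}$. A similar pattern appears in work of Dai, Mallick and Stoffregen \cite{DMS}.

\begin{proof}[Proof of Theorem \ref{thm: family}]
Let $(J_n,\tau)$ be an equivariant connected sum of $2n$ copies of $(L,\tau)$ and $n$ copies of $D(-L)$. Since $L$ is invertible, $J_n=(\#^{2n}L)\#-(\#^{2n}L)$ as a knot, so it is double-slice. Every summand is equivariantly slice by Lemma \ref{lem: block}, so $(J_n,\tau)$ is too.

All Jordan blocks of $t$ on $V_\lambda(J_n)$ have size $2$, and Lemmas \ref{lem: additive} and \ref{lem: block} give $|s(J_n,\tau)|=2n$. By Proposition \ref{prop: bound}, $\egds(J_n,\tau)\geq n$.
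\end{proof}

\end{document}
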